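\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ul}{\underline}
\newcommand{\bn}{\bar\nabla}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Dirichlet problem for Weingarten equations]
{On the Dirichlet problem for general Weingarten equations on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the classical Dirichlet problem for graphs with prescribed curvature $f(\kappa)=\psi(x,u)$, for a general elliptic concave curvature function and general boundary values, over any compact Riemannian manifold with boundary. A smooth admissible solution exists if and only if there are a subsolution and a supersolution. We find the exact number of nonnegative principal curvatures of the boundary which makes the supersolution unnecessary, and we prove a theorem of Serrin type. The main step is a boundary curvature estimate, which rests on an extension of Yuan's partial uniform ellipticity.
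\end{abstract}

\maketitle

\section{Introduction}

Let $(\bar M,g)$ be a compact connected Riemannian manifold of dimension $n\geq2$, with interior $M$ and smooth nonempty boundary $\partial M$. For a function $u$ on $\bar M$, let $\kappa[u]=(\kappa_1,\dots,\kappa_n)$ be the principal curvatures of its graph in $\bar M\times\R$ with respect to the upward normal. We study the Dirichlet problem
\begin{equation}\label{DP}
f(\kappa[u])=\psi(x,u)\ \text{ in } \bar M,\qquad u=\varphi\ \text{ on }\partial M,
\end{equation}
which is the nonparametric Plateau problem for Weingarten hypersurfaces.

For the mean curvature this problem was solved by Serrin \cite{Serrin}. The fully nonlinear theory began with Caffarelli-Nirenberg-Spruck \cite{CNS5}, who treated strictly convex domains of $\R^n$ and constant boundary values, under several structure conditions on $f$. For general $f$ and general boundary values, Trudinger \cite{Tr90} obtained Lipschitz viscosity solutions. Smooth solutions were found by Ivochkina \cite{Iv1,Iv2} for the elementary symmetric functions $\sigma_k$, and by Lin-Trudinger \cite{LT} and Ivochkina-Lin-Trudinger \cite{ILT} for the quotients $\sigma_k/\sigma_l$. Guan-Spruck \cite{GS04} treated locally convex hypersurfaces. Equations for $p$-convex graphs with zero boundary values were studied by Jiao-Sun \cite{JS} and Dong \cite{Dong}. Some of these papers allow $\psi$ to depend on the normal, which we do not.

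The closest result known to us is due to Lira-Cruz \cite{LC}. They allow general boundary values and domains in Riemannian manifolds. They require a strictly convex function on the domain, and additional structure conditions on $f$ such as positive lower bounds for $\sum f_i\kappa_i$ and for the product $f_1\cdots f_n$, where $f_i=\partial f/\partial\kappa_i$.

For Hessian equations $f(\lambda(D^2u))=\psi$, the work of Caffarelli-Nirenberg-Spruck \cite{CNS3}, Trudinger \cite{Tr95} and Guan \cite{Guan14,Guan23} has shown that conditions of this kind are unnecessary. To our knowledge the same question for \eqref{DP} has been open since \cite{CNS5,Tr90}. The obstacle is the estimate of second derivatives on the boundary. We settle the question here.

Let $\Gamma\subset\R^n$ be an open symmetric convex cone with vertex at the origin and $\Gamma_n\subseteq\Gamma\subseteq\Gamma_1$, where $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. \emph{Throughout the paper}, $f\in C^\infty(\Gamma)$ is symmetric and satisfies
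\begin{gather}
f_i>0\ \text{ in }\Gamma\quad(1\le i\le n),\qquad f\text{ is concave},\label{ell}\\
\lim_{t\to+\infty}f(t\lambda)=\sup_\Gamma f\quad\text{for all }\lambda\in\Gamma.\label{ray}
\end{gather}
The data $\varphi\in C^\infty(\bar M)$ and $\psi\in C^\infty(\bar M\times\R)$ satisfy
\begin{equation}\label{psi}
\sup_{\partial\Gamma}f<\psi(x,z)<\sup_\Gamma f,\qquad \psi_z\geq0,
\end{equation}
where $\sup_{\partial\Gamma}f=\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda)$. In the usual case $f>0$, condition \eqref{ray} is automatic. Indeed $f$ is then nondecreasing along every ray with direction in $\Gamma$, so $f(t\lambda)\ge f(\mu)$ as soon as $t\lambda-\mu\in\Gamma$.

A function $u$ is \emph{admissible} if $\kappa[u]\in\Gamma$ in $\bar M$. A \emph{subsolution} of \eqref{DP} is an admissible $\ul u\in C^\infty(\bar M)$ with $f(\kappa[\ul u])\geq\psi(x,\ul u)$ and $\ul u=\varphi$ on $\partial M$. A \emph{supersolution} is a function $\bar u\in C^2(\bar M)$, equal to $\varphi$ on $\partial M$, with $f(\kappa[\bar u])\leq\psi(x,\bar u)$ at those points where $\kappa[\bar u]\in\Gamma$.

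\begin{theorem}\label{thm1}
Problem \eqref{DP} has an admissible solution $u\in C^\infty(\bar M)$ if and only if it has a subsolution and a supersolution. The admissible solution is unique.
\end{theorem}

The supersolution can be replaced by a condition on $\partial M$. Let $b=(b_1,\dots,b_{n-1})$ be the principal curvatures of $\partial M$, with the sign that makes them positive for a Euclidean ball. Following Yuan \cite{Yuan}, let $\kappa_\Gamma$ be the largest number of negative entries (equivalently, of nonpositive entries) of a vector in $\Gamma$. For example $\kappa_{\Gamma_k}=n-k$.

\begin{theorem}\label{thm2}
Suppose that \eqref{DP} has a subsolution, and that at each $x\in\partial M$
\begin{equation}\label{upper}
\text{either}\quad(-b,0)\notin\Gamma\quad\text{or}\quad f(-b,0)\leq\psi(x,\varphi(x)).
\end{equation}
Then \eqref{DP} has a unique admissible solution $u\in C^\infty(\bar M)$. Condition \eqref{upper} holds at every point where $\partial M$ has nonnegative mean curvature, or at least $\kappa_\Gamma$ nonnegative principal curvatures.
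\end{theorem}

\begin{remark}
The number $\kappa_\Gamma$ is optimal for every $f$. If $\kappa_\Gamma\geq1$, Proposition \ref{sharp} gives a problem with a subsolution and no solution, on a manifold whose boundary has at least $\kappa_\Gamma-1$ nonnegative principal curvatures everywhere. In particular, a subsolution alone suffices on all manifolds exactly when $\Gamma=\Gamma_n$.
\end{remark}

Under Serrin's condition, the boundary values of the subsolution play no role. The next theorem is the smooth counterpart of the existence theory in \cite{Tr90}.

\begin{theorem}\label{thm3}
Suppose that
\begin{equation}\label{serrin}
(b,0)\in\Gamma\quad\text{and}\quad f(b,0)\geq\psi(x,\varphi(x))\quad\text{on }\partial M.
\end{equation}
Then \eqref{DP} has an admissible solution $u\in C^\infty(\bar M)$ if and only if some admissible $v\in C^\infty(\bar M)$ satisfies $f(\kappa[v])\geq\psi(x,v)$.
\end{theorem}

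\begin{remark}
Nothing is assumed about the curvature of $g$, and $M$ may contain closed geodesics, in which case it carries no strictly convex function. The class of equations is also larger than before for domains in $\R^n$. For instance, for $1<p<n$ it includes
\[
f(\lambda)=\Big(\sum_{i_1<\dots<i_p}\frac1{\lambda_{i_1}+\dots+\lambda_{i_p}}\Big)^{-1}
\]
on the cone where all the denominators are positive. Along $(1,\dots,1,R)$ with $R\to\infty$, this function stays bounded and $f_1\cdots f_n\to0$.
\end{remark}

All three theorems depend on the following estimate, for which the ambient metric need not be a product. Let $r(x)=\mathrm{dist}_g(x,\partial M)$ and $M_\delta=\{x\in\bar M: r(x)\le\delta\}$.

\begin{theorem}\label{thm-bdy}
Give $\bar M\times\R$ an arbitrary smooth Riemannian metric $\bar g$, and compute principal curvatures with respect to it. Let $u\in C^\infty(\bar M)$ be an admissible solution of \eqref{DP}. Suppose that $\ul u\in C^\infty(M_{\delta_0})$ satisfies $\ul u\le u$ in $M_{\delta_0}$, and
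\[
\ul u=\varphi,\qquad\kappa[\ul u]\in\Gamma,\qquad f(\kappa[\ul u])\geq\psi(x,\varphi)\qquad\text{on }\partial M .
\]
Then $\sup_{\partial M}|D^2u|\leq C$, where $C$ depends on $u$ only through an upper bound for $|u|_{C^1(\bar M)}$. The constant is uniform over compact families of $(\psi,\varphi,\ul u)$.
\end{theorem}

We now describe the strategy. The linearization of \eqref{DP} has first order coefficients of size $f_i|\kappa_i|$, which are absent for Hessian equations. They compete with the term $\varepsilon\sum f_i$ supplied by the subsolution, and they are not small in comparison with it.

Yuan \cite{Yuan} observed that one can bound the $f_i$ from below by pairing $Df$ with well chosen vectors of $\Gamma$. This gives his \emph{partial uniform ellipticity}: $f_i\ge\vartheta\sum_jf_j$ in the directions of the $\kappa_\Gamma+1$ smallest eigenvalues, with $\vartheta>0$ depending only on $\Gamma$. We pair $Df(\lambda)$ with a truncation of $\lambda$ itself. Write
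\[
T(\lambda)=\sum_if_i(\lambda),\qquad m(\lambda)=1+\max\{0,-\lambda_1,\dots,-\lambda_n\},
\]
and put $\Gamma_I=\{\lambda\in\Gamma:f(\lambda)\in I\}$ for a compact interval $I\subset(\sup_{\partial\Gamma}f,\sup_\Gamma f)$.

\begin{theorem}\label{thm-pue}
For each $\varepsilon>0$ there is $R=R(f,I,\varepsilon)$ such that
\begin{equation}\label{pue}
f_i|\lambda_i|\leq\varepsilon mT+Rmf_i\qquad\text{in }\Gamma_I,\quad1\le i\le n.
\end{equation}
In particular, if $f_i|\lambda_i|\geq2\varepsilon mT$, then $f_i\geq(\varepsilon/R)T$.
\end{theorem}

Thus in each direction either the first order coefficient is negligible, or the equation is uniformly elliptic. We have no control of $R$ in terms of $\varepsilon$, so the constants in a barrier argument have to be chosen in a definite order. This is made possible by a preliminary estimate: the tangential gradient of $u-\varphi$ is $O(\sqrt r)$ near the boundary.

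Section \ref{sec2} proves Theorem \ref{thm-pue}, and Section \ref{sec3} proves Theorem \ref{thm-bdy}. In Section \ref{sec4} the global estimates are reduced to the boundary. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}, which ends with the optimality of $\kappa_\Gamma$.

\section{An extension of partial uniform ellipticity}\label{sec2}

We write $\one=(1,\dots,1)$ and $S=\sum f_i\lambda_i$. Inequalities between vectors are meant entrywise. If $\lambda\in\Gamma$ and $\mu\ge\lambda$, then $\mu\in\Gamma$ and $f(\mu)\ge f(\lambda)$. By symmetry and concavity, $f_i\geq f_j$ when $\lambda_i\leq\lambda_j$.

The first lemma is due to Yuan \cite[Lemma 2.1 and Corollary 2.4]{Yuan}. We recall his short proof, as it is the model for ours.

\begin{lemma}\label{lem-yuan}
For $\lambda,\mu\in\Gamma$ we have $\sum f_i(\lambda)\mu_i>0$. In particular $S>0$, and $f(t\lambda)$ increases with $t$. Moreover there is $\vartheta=\vartheta(\Gamma)>0$ such that $f_i\geq\vartheta T$ whenever $\lambda_i\leq0$.
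\end{lemma}

\begin{proof}
For large $t$, \eqref{ell} and \eqref{ray} give $0<f(t\mu)-f(\lambda)\leq\sum f_i(\lambda)(t\mu_i-\lambda_i)$. The choice $\mu=\lambda$ shows $S>0$, and the first claim follows. Let $\lambda_1\le\dots\le\lambda_n$ and $\lambda_i\le0$, so that $i\le\kappa_\Gamma$. Fix $\mu=(-\alpha,\dots,-\alpha,1,\dots,1)\in\Gamma$ with $\kappa_\Gamma$ negative entries. Then $nf_i\geq nf_{\kappa_\Gamma+1}\geq\alpha f_1\geq\alpha T/n$.
\end{proof}

The next inequalities are elementary. For \eqref{omit}, compare Guan \cite{Guan14}.

\begin{lemma}
There are $c,C>0$, depending on $f$ and $I$, such that in $\Gamma_I$
\begin{gather}
T\geq c,\qquad 0<S\leq CT,\qquad\sum f_i|\lambda_i|\leq CmT,\label{basic}\\
\sum_{i\neq j}f_i\lambda_i^2\geq n^{-2}(m-1)^2T\qquad\text{for every }j.\label{omit}
\end{gather}
\end{lemma}

\begin{proof}
Fix $t$ with $f(t\one)>\max I$. By concavity $tT-S\geq f(t\one)-\max I>0$. This gives the first two bounds, and the third follows from $\sum f_i|\lambda_i|\le S+2(m-1)T$.

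For \eqref{omit} we may assume $\lambda_1=\min_i\lambda_i=1-m<0$. Then $f_1\geq T/n$, which settles the case $j\ne1$. If $j=1$, we use $S>0$ to get
\[
\frac{(m-1)T}n\leq-f_1\lambda_1\leq\sum_{i\ne1}f_i\lambda_i\leq T^{1/2}\Big(\sum_{i\neq1}f_i\lambda_i^2\Big)^{1/2}.\qedhere
\]
\end{proof}

To keep truncated vectors inside $\Gamma$ we use a real form of Dickson's lemma \cite{Dickson}.

\begin{lemma}\label{lem-dickson}
Let $A\subset[-K,\infty)^N$ and $\eta>0$. There is a finite set $A_0\subset A$ such that for every $a\in A$ some $a^0\in A_0$ satisfies $a^0\leq a+\eta\one$.
\end{lemma}

\begin{proof}
The closure of $A$ in the compact space $[-K,+\infty]^N$ is covered by the open sets $\{x:x_i>a_i-\eta\text{ for all }i\}$, $a\in A$. Take a finite subcover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pue}]
Negative entries satisfy $|\lambda_i|\le m$. So it suffices to find $R\geq1$ with
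\begin{equation}\label{trunc}
\sum_if_i\,(\lambda_i-Rm)^+\leq\varepsilon mT\qquad\text{in }\Gamma_I.
\end{equation}
This inequality persists when $R$ is increased. By \eqref{basic} we can fix $K$ with $S\leq\varepsilon KT/2$ in $\Gamma_I$.

\textbf{Case 1}: $m\geq K$. Apply Lemma \ref{lem-dickson} with $\eta=\varepsilon/2$ to the set $A=\{\lambda/m(\lambda):\lambda\in\Gamma\}$, which lies in $\Gamma\cap[-1,\infty)^n$. Let $R$ exceed all entries of all elements of $A_0$. Given $\lambda$, put $\mu_i=\min\{\lambda_i,Rm\}+\varepsilon m/2$. Then $\mu\geq ma^0$ for some $a^0\in A_0$, so $\mu\in\Gamma$. Lemma \ref{lem-yuan} yields
\[
0<\sum f_i\mu_i=S-\sum f_i\,(\lambda_i-Rm)^++\frac\varepsilon2mT,
\]
and \eqref{trunc} follows.

\textbf{Case 2}: $m\leq K$. By \eqref{basic} there is $\eta>0$ with $\eta(1+T)\le\varepsilon T$ in $\Gamma_I$. Apply Lemma \ref{lem-dickson} to
\[
A=\{(\lambda,-f(\lambda)):\lambda\in\Gamma_I,\ m(\lambda)\leq K\}\subset\R^{n+1},
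\]
and let $R$ exceed all entries of all elements of $A_0$. Given $\lambda$, put $\mu_i=\min\{\lambda_i,R\}+\eta$. There is $\lambda^0\in\Gamma$ with $\mu\geq\lambda^0$ and $f(\lambda^0)\geq f(\lambda)-\eta$. Hence $\mu\in\Gamma$, and by concavity
\[
-\eta\leq f(\mu)-f(\lambda)\leq\sum f_i(\lambda)(\mu_i-\lambda_i)=\eta T-\sum f_i\,(\lambda_i-R)^+.
\]
Since $m\ge1$, this gives \eqref{trunc}.
\end{proof}

A symmetric form $A$ on an $n$-dimensional Euclidean space is called admissible if its eigenvalues $\lambda(A)$ lie in $\Gamma$, and then we write $F(A)=f(\lambda(A))$. A lower bound for $F(A)$ always includes the assertion that $A$ is admissible. The admissible forms make up an open convex cone, on which $F$ is smooth and concave with positive definite derivative \cite{CNS3}. The diagonal of an admissible matrix belongs to $\Gamma$, being a convex combination of permutations of its eigenvalues.

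We shall compare hypersurfaces with different tangent planes by means of the following fact.

\begin{lemma}\label{lem-plane}
Let $B$ be a symmetric form on a Euclidean space of dimension $n+1$, and let $\omega$ be a unit covector. Let $\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of $B|_{\ker\omega}$. Given $\eta>0$, there is $N$, depending only on $\eta$ and a bound for $|B|$, such that the restriction of $B+N\omega\otimes\omega$ to any hyperplane has ordered eigenvalues at least $\mu-\eta\one$.
\end{lemma}

\begin{proof}
Estimate the off-diagonal block of $B$ by the Cauchy-Schwarz inequality. For large $N$ this gives $B+N\omega\otimes\omega\geq\diag(\mu_1-\eta,\dots,\mu_n-\eta,\mu_n)$ in an orthonormal basis adapted to $\ker\omega$. Now use Cauchy's interlacing theorem.
\end{proof}

\section{Boundary estimates for Weingarten equations}\label{sec3}

In this section we prove Theorem \ref{thm-bdy}. The constants $c,C>0$, and those implicit in $O(\cdot)$, have the dependence stated there. They do not depend on auxiliary parameters which have not yet been fixed. We choose $I$ containing all values of $\psi(x,u)$, and we shrink $\delta_0$ so that $r$ is smooth on $M_{\delta_0}$.

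\subsection{Preliminaries}

Let $\Sigma$ be the graph of $u$. The connections of $g$, of $\bar g=\langle\cdot,\cdot\rangle$ and of $\Sigma$ are denoted by $D$, $\bn$ and $\nabla$. Functions and vector fields on $\bar M$ are extended to $\bar M\times\R$ independently of the vertical coordinate $z$. The upward unit normal and the angle function are
\[
\nu=\frac{\bn(z-u)}{|\bn(z-u)|},\qquad\Theta=\langle\partial_z,\nu\rangle=\frac1{|\bn(z-u)|}.
\]
We have $c\le\Theta\le C$. A vector $X$ tangent to $\bar M$ lifts to the vector $\hat X=X+(Xu)\partial_z$ tangent to $\Sigma$, which has comparable length. The second fundamental form $h(\xi,\zeta)=\langle\bn_\xi\zeta,\nu\rangle$ satisfies
\begin{equation}\label{hD2u}
h(\hat X,\hat Y)=\Theta\,D^2u(X,Y)+O(|X||Y|).
\end{equation}

At a given point of $\Sigma$ we use an orthonormal frame $e_1,\dots,e_n$ with $h_{ij}=\kappa_i\delta_{ij}$. For a function $v$ on $\Sigma$ we write $v_i=\nabla_{e_i}v$ and $v_{ii}=\nabla^2v(e_i,e_i)$, and we write $h_{ijk}=\nabla_kh_{ij}$. The quantities $f_i,T,S,m$ are evaluated at $\kappa$, and $Q=\sum f_i\kappa_i^2$. With $F^{ij}=\partial F/\partial h_{ij}$, put
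\[
Lv=F^{ij}\nabla_i\nabla_jv=\sum f_iv_{ii},\qquad\cL v=Lv+\frac2\Theta\sum f_i\Theta_iv_i .
\]
If $\rho$ is a function on $\bar M\times\R$, then on $\Sigma$
\begin{equation}\label{Lamb}
L\rho=\sum f_i\bn^2\rho(e_i,e_i)+S\langle\bn\rho,\nu\rangle .
\end{equation}
For a fixed smooth $\rho$ this is $O(T)$, by \eqref{basic}.

\begin{lemma}\label{lem-w}
Let $w=Xu+\chi$, where the vector field $X$ and the function $\chi$ on $M_{\delta_0}$ have $C^2$ norms at most $C$. Then
\[
w_i=\Theta^{-1}\kappa_i\langle\hat X,e_i\rangle+O(1),\qquad\cL w=O(mT).
\]
\end{lemma}

\begin{proof}
The first formula follows from \eqref{hD2u}. For an ambient vector field $Y$ and $\eta=\langle Y,\nu\rangle$, the Gauss and Weingarten formulas give
\begin{equation}\label{eta}
\begin{aligned}
\eta_i&=\langle\bn_{e_i}Y,\nu\rangle-\kappa_i\langle Y,e_i\rangle,\\
\eta_{ii}&=\langle\bn^2_{e_i,e_i}Y+\kappa_i\bn_\nu Y,\nu\rangle-2\kappa_i\langle\bn_{e_i}Y,e_i\rangle
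-\sum_kh_{iki}\langle Y,e_k\rangle-\kappa_i^2\eta .
\end{aligned}
\end{equation}
The Codazzi equation gives $h_{iki}=h_{iik}+O(1)$, and differentiating \eqref{DP} gives $\sum_if_ih_{iik}=O(1)$. By \eqref{basic} we obtain $L\eta=-Q\eta+O(mT)$. This applies to $Y=\partial_z$, for which $\eta=\Theta$, and to $Y=\chi\partial_z-X$, for which $\eta=\Theta w$. The terms containing $Q$ cancel in $\Theta\cL w=L(\Theta w)-wL\Theta$.
\end{proof}

Theorem \ref{thm-pue} enters through the next lemma.

\begin{lemma}\label{lem-drift}
For each $\varepsilon>0$ there is $C_\varepsilon\ge1$ such that, for all $v\in C^2(\Sigma)$,
\[
|\cL v-Lv|\leq\varepsilon mT\,(|\nabla v|+m)+C_\varepsilon\sum f_iv_i^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eta}, $|\Theta_i|\leq C(1+|\kappa_i|)$. Using \eqref{pue} with $\varepsilon'$ in place of $\varepsilon$, we get
\[
|\cL v-Lv|\leq C\varepsilon'mT|\nabla v|+C(R+1)m\sum f_i|v_i| .
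\]
Take $C\varepsilon'=\varepsilon$ and apply Young's inequality to the last sum.
\end{proof}

Choose finitely many smooth vector fields $X_\alpha$ on $M_{\delta_0}$, orthogonal to $Dr$, such that $X=\sum_\alpha g(X,X_\alpha)X_\alpha$ for all $X\perp Dr$. They are obtained by multiplying local orthonormal frames of $(Dr)^\perp$ by cutoff functions whose squares add up to one. Set
\[
w_\alpha=X_\alpha(u-\varphi),\qquad q=\sum_\alpha w_\alpha^2 .
\]
Then $q$ is the squared length of the part of $D(u-\varphi)$ orthogonal to $Dr$, and $q=0$ on $\partial M$. The use of this quantity in boundary estimates goes back to Ivochkina \cite{Iv1,Iv2}.

\begin{lemma}\label{lem-q}
There are $c_1,C_1>0$ such that $\cL q\geq c_1m^2T-C_1T$ in $M_{\delta_0}$.
\end{lemma}

\begin{proof}
Let $\tau=\nabla r/|\nabla r|$. The hyperplane $\tau^\perp\subset T\Sigma$ is the lift of $(Dr)^\perp$. Each of its unit vectors is therefore a combination of the $\hat X_\alpha$ with bounded coefficients, and so
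\[
\sum_\alpha\langle\hat X_\alpha,e_i\rangle^2\geq c\,(1-\langle\tau,e_i\rangle^2).
\]
There is an index $j$ such that $\langle\tau,e_i\rangle^2\le1/2$ for all $i\ne j$. By Lemma \ref{lem-w},
\[
\cL q=2\sum_{\alpha,i}f_i(w_\alpha)_i^2+2\sum_\alpha w_\alpha\cL w_\alpha\geq c\sum_{i\neq j}f_i\kappa_i^2-CmT .
\]
Now apply \eqref{omit} and Young's inequality.
\end{proof}

\subsection{Decay of the tangential gradient}

The following estimate does not use $\ul u$. As in the gradient estimates of \cite{Korevaar,CNS5,Li}, the test function is arranged to force a negative curvature at its maximum.

\begin{proposition}\label{prop-q}
There is $C_2$ such that $q\leq C_2r$ in $M_{\delta_0}$.
\end{proposition}

\begin{proof}
Fix $C_0$ so that $H=C_0r-(u-\varphi)$ satisfies $r\leq H\leq2C_0r$. Since $H$ is the restriction to $\Sigma$ of $C_0r+\varphi-z$, we have $|\nabla H|\le C$ and $|LH|\le CT$. For positive constants $K$ and $A$ consider
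\[
Z=e^{Kq}-1-AH .
\]
Suppose $Z$ has a positive maximum at a point with $0<r<\delta_0$. There $q>0$. With $a=A/(Ke^{Kq})$ we have
\begin{equation}\label{crit}
\nabla q=a\nabla H,\qquad0\geq Lq+K\sum f_iq_i^2-aLH .
\end{equation}
At this point let $X=\sum w_\alpha X_\alpha$. Then $|X|^2=q$ and $\hat XH=-q$. Lemma \ref{lem-w} gives $\hat Xq=2\Theta^{-1}h(\hat X,\hat X)+O(q)\geq-Cmq$. Comparing with \eqref{crit}, we find
\[
a\leq Cm,\qquad\text{and hence}\qquad|\nabla q|\leq Cm .
\]
By \eqref{crit} and Lemmas \ref{lem-drift} and \ref{lem-q},
\[
0\geq(c_1-C\varepsilon)m^2T-CmT+(K-C_\varepsilon)\sum f_iq_i^2,
\]
where $C$ is independent of $\varepsilon$, $K$ and $A$. Fix $\varepsilon=c_1/(2C)$ and then $K=C_\varepsilon$. It follows that $m\leq C$, so $a\le C$ and $A\leq CKe^{K\max q}$.

Take $A$ larger than this bound, and so large that $Z\leq0$ on $\{r=\delta_0\}$. Since $Z=0$ on $\partial M$, we conclude that $Z\leq0$ in $M_{\delta_0}$. Thus $Kq\leq2AC_0r$.
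\end{proof}

\subsection{Construction of the barrier}

We modify the barriers built from a subsolution in \cite{GS93,Guan14}.

\begin{proposition}\label{prop-barrier}
There are $\delta\ge c$ and $\Psi\in C^\infty(M_\delta)$ such that
\[
-Cr\leq\Psi\leq-cr,\qquad\cL\Psi\geq cm^2T\qquad\text{in }M_\delta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. An inequality for $L$.}
Let $\rho_0=\ul u-z$. At a point of $\partial\Sigma$, restrict the form $(\bn^2\rho_0+dr\otimes dr)/|\bn\rho_0|$ to $\ker d\rho_0$. The result is the second fundamental form of the graph of $\ul u$ plus a nonzero nonnegative form. Its eigenvalues $\mu$ therefore satisfy $f(\mu)>\psi$. By compactness there is $\eta>0$ with $f(\mu-\eta\one)>\psi+\eta$ on $\partial\Sigma$. Lemma \ref{lem-plane} then gives $N_0\geq1$ such that, on $\partial\Sigma$,
\[
F\Big(\frac{\bn^2\rho_0+N_0(d\rho_0\otimes d\rho_0+dr\otimes dr)}{|\bn\rho_0|}\Big|_\Pi\Big)>\psi+\eta
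\]
for every hyperplane $\Pi$ of the ambient tangent space. By continuity we can fix small $t,\varepsilon_0>0$ with the following property. If
\[
\rho=\ul u-tr-z,\qquad B=\bn^2\rho+N_0(d\rho\otimes d\rho+dr\otimes dr)-\varepsilon_0\bar g,
\]
then $F(B|_\Pi/|\bn\rho|)>\psi$ for all hyperplanes $\Pi$ at all points of a fixed neighborhood of $\partial\Sigma$. For some $\delta_1\ge c$ this neighborhood contains the part of $\Sigma$ over $M_{\delta_1}$.

Take $\Pi=T\Sigma$. The concavity of $F$ gives
\[
\frac1{|\bn\rho|}\sum f_iB(e_i,e_i)-S\geq F\Big(\frac{B|_{T\Sigma}}{|\bn\rho|}\Big)-F(h)>0 .
\]
Put $G=\sum f_i(\rho_i^2+r_i^2)$. From \eqref{Lamb} and $S>0$ we obtain, in $M_{\delta_1}$,
\begin{equation}\label{Lrho}
L\rho\geq\varepsilon_0T-N_0G+S\big(|\bn\rho|+\langle\bn\rho,\nu\rangle\big)\geq\varepsilon_0T-N_0G .
\end{equation}

\emph{Step 2. An inequality for $\cL$.}
On $\Sigma$ we have $-Cr\leq\rho\leq-tr$, because $\ul u\le u$. For $N\geq1$ let
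\[
v=\rho+\frac N2(\rho^2+r^2).
\]
Then $v_i=(1+N\rho)\rho_i+Nrr_i$ and $Lv=L\rho+NG+O(NrT)$. Hence there is $c_0>0$, independent of $N$, such that wherever $r\leq\min\{\delta_1,c_0/N\}$ we have
\[
-Cr\leq v\leq-\frac t2r,\qquad|\nabla v|\leq C,\qquad\sum f_iv_i^2\leq2G,
\]
and, by \eqref{Lrho}, $Lv\geq\frac12\varepsilon_0T+(N-N_0)G$. Lemma \ref{lem-drift} now gives
\begin{equation}\label{Lv}
\cL v\geq\frac{\varepsilon_0}2T-C_3\varepsilon m^2T+(N-N_0-2C_\varepsilon)G,
\end{equation}
with $C_3$ independent of $\varepsilon$ and $N$.

\emph{Step 3. Choice of the constants.}
We choose, in this order,
\[
\beta=\min\Big\{\frac{\varepsilon_0}{2C_1},\frac t{4C_2}\Big\},\qquad\varepsilon=\frac{\beta c_1}{2C_3},\qquad N=N_0+2C_\varepsilon,
\]
and $\delta=\min\{\delta_1,c_0/N\}$. Put $\Psi=v+\beta q$. Proposition \ref{prop-q} gives $-Cr\leq\Psi\leq-tr/4$. Lemma \ref{lem-q} and \eqref{Lv} give $\cL\Psi\geq\frac12\beta c_1m^2T$.
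\end{proof}

\begin{corollary}\label{cor-w}
Let $w$ be as in Lemma \ref{lem-w}. If $w\leq0$ on $\partial M$, then $w\leq Cr$ in $M_\delta$.
\end{corollary}

\begin{proof}
For a large constant $A$ we have $\cL(w+A\Psi)>0$ in $M_\delta$, and $w+A\Psi\leq0$ on $\{r=0\}\cup\{r=\delta\}$. The maximum principle gives $w\leq-A\Psi\leq Cr$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bdy}}

On $\partial M$ let $s$ and $\ul s$ be the inner normal derivatives of $u-\varphi$ and $\ul u-\varphi$. Then $\ul s\leq s$. Put $\psi_0(x)=\psi(x,\varphi(x))$.

\subsubsection*{Case 1. Tangential and mixed derivatives}
The pure tangential components of $D^2u$ on $\partial M$ are determined by $\varphi$, $s$ and the second fundamental form of $\partial M$, so they are bounded. Corollary \ref{cor-w} applied to $\pm w_\alpha$ gives $|w_\alpha|\leq Cr$, which bounds the mixed components. Consequently $s$ has Lipschitz constant at most $C$ on $\partial M$, and
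\begin{equation}\label{mixed}
|h(\xi,\zeta)|\leq C|\xi||\zeta|\qquad\text{for }\xi\in T\partial\Sigma,\ \zeta\in T\Sigma .
\end{equation}

\subsubsection*{Case 2. Double normal derivatives}
The vector $\tau=\nabla r/|\nabla r|$ is the inner conormal of $\partial\Sigma$. Since $\operatorname{tr}h>0$, it remains to bound $h(\tau,\tau)$ from above. We adapt the minimum point argument of \cite{CNS3,Tr95}.

Consider pairs $(B,\sigma)$, where $B$ is a symmetric $(n-1)\times(n-1)$ matrix and $\sup_{\partial\Gamma}f<\sigma<\sup_\Gamma f$. Define
\begin{gather*}
\cK=\{(B,\sigma):F(\diag(B,R))>\sigma\text{ for some }R\in\R\},\\
\Phi(B,\sigma)=\sup\{t\leq1:(B-t\,\mathrm{Id},\sigma)\in\cK\}.
\end{gather*}
The set $\cK$ is open and convex. It is preserved by orthogonal conjugation of $B$, by adding a nonnegative matrix to $B$, and, in view of Lemma \ref{lem-yuan}, by doubling $B$. By \eqref{ray}, $\Phi$ is finite. It is concave, hence locally Lipschitz, and it is positive exactly on $\cK$. Moreover
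\begin{equation}\label{double}
\Phi(2B,\sigma)\geq\Phi(B,\sigma)\qquad\text{on }\cK .
\end{equation}
Let $A$ be an admissible matrix with upper left block $A'$. Then $\diag(A',A_{nn})$ is the average of $A$ and its conjugate by a reflection. So $F(\diag(A',A_{nn}+1))>F(A)$, and
\begin{equation}\label{block}
\Phi(A',\sigma)>0\qquad\text{if }\sigma\leq F(A).
\end{equation}

The submanifold $\partial\Sigma$ has codimension two and depends only on $\varphi$. Let $\mathrm{II}$ be its vector valued second fundamental form. For $x\in\partial M$ and $p\in\R$, let $\nu(x,p)$ be the unit vector in the direction of $\bn(z-\varphi-pr)$ at $(x,\varphi(x))$, and put $B(x,p)=\langle\mathrm{II},\nu(x,p)\rangle$. The second fundamental forms of the graphs of $u$ and $\ul u$ restrict on $T\partial\Sigma$ to $B(x,s(x))$ and $B(x,\ul s(x))$. By \eqref{block}, the numbers
\[
t_0=\min_{\partial M}\Phi\big(B(x,s(x)),\psi_0(x)\big),\qquad t_1=\frac12\min_{\partial M}\Phi\big(B(x,\ul s(x)),\psi_0(x)\big)
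\]
are positive, and $t_1$ does not depend on $u$.

\emph{We claim that $t_0\geq c$.} We may assume $t_0\leq t_1$. Let $t_0$ be attained at $x_0$, and write $s_0=s(x_0)$, $\ul s_0=\ul s(x_0)$ and $B_0=B(x_0,s_0)$. We express $B(x,p)$ in a smooth orthonormal frame of $T\partial\Sigma$ near $x_0$. Let $(P,\gamma)$ be a supergradient of $\Phi$ at $(B_0,\psi_0(x_0))$. It is bounded, because $\Phi$ is locally Lipschitz. Define
\[
\ell(x,p)=P\cdot(B(x,p)-B_0)+\gamma\,(\psi_0(x)-\psi_0(x_0)).
\]
Then $\ell(x,p)\geq\Phi(B(x,p),\psi_0(x))-t_0$, and therefore
\begin{equation}\label{ell3}
\ell(x,s(x))\geq0=\ell(x_0,s_0),\qquad\ell(x_0,\ul s_0)\geq t_1 .
\end{equation}

At $x_0$ put $V=P\cdot\mathrm{II}$, so that $\ell(x_0,p)=\langle V,\nu(x_0,p)-\nu\rangle$. By \eqref{double} and the supergradient inequality, $\langle V,\nu\rangle=P\cdot B_0\geq0$. The unit vector $\nu(x_0,\ul s_0)$ is a positive multiple of $\Theta^{-1}\nu+(s_0-\ul s_0)\bn r$. It therefore equals $a_1\nu+a_2\tau$ with $a_1\leq1$ and $0\leq a_2\leq1$. By \eqref{ell3},
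\[
t_1\leq(a_1-1)\langle V,\nu\rangle+a_2\langle V,\tau\rangle\leq a_2\langle V,\tau\rangle,
\]
so $\langle V,\tau\rangle\geq t_1$. Since $\partial_p\nu(x_0,s_0)=-\Theta|\nabla r|\tau$, we obtain
\begin{equation}\label{ellp}
\partial_p\ell(x_0,s_0)\leq-c .
\end{equation}

Let $y$ be normal coordinates on $\partial M$ centered at $x_0$. By Case 1, $|s(y)-s_0|\leq C|y|$. Taylor's formula for $\ell$, together with \eqref{ell3} and \eqref{ellp}, gives
\[
s(y)\leq s_0+\xi\cdot y+C|y|^2\qquad\text{for }|y|\leq c,
\]
for a vector $\xi$ with $|\xi|\leq C$. As $s$ is bounded, a cutoff produces $\chi\in C^\infty(\bar M)$ with $|\chi|_{C^2}\leq C$, $\chi\geq s$ on $\partial M$ and $\chi(x_0)=s_0$. Apply Corollary \ref{cor-w} to $w=g(Dr,D(u-\varphi))-\chi$. Since $w(x_0)=0$, we get $D^2u(Dr,Dr)\leq C$ at $x_0$. With Case 1 and $\operatorname{tr}h>0$, this shows $|h(x_0)|\leq C$. The set of matrices $A$ with $|A|\leq C$ and $\lambda(A)\in\Gamma_I$ is compact. On it the continuous function $\Phi(A',F(A))$ is positive, by \eqref{block}. This proves the claim.

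By the claim, all pairs $(B(x,s(x)),\psi_0(x))$ lie in a fixed compact subset of $\cK$. The open sets
\[
\{(B,\sigma):F(\diag(B-R^{-1}\mathrm{Id},R))>\sigma\},\qquad R>0,
\]
increase with $R$ and cover $\cK$. Hence one of them contains all these pairs, and we fix its $R$. By \eqref{mixed}, at every point of $\partial\Sigma$,
\[
h\geq\diag\big(B(x,s(x))-R^{-1}\mathrm{Id},\ h(\tau,\tau)-CR\big).
\]
If $h(\tau,\tau)\geq(C+1)R$, this would give $F(h)>\psi_0$, contrary to \eqref{DP}. Theorem \ref{thm-bdy} is proved. \qed

\section{Global estimates for Weingarten equations}\label{sec4}

From now on $\bar g=g+dz^2$, so $\Theta=(1+|Du|^2)^{-1/2}$. We keep the notation of Section \ref{sec3}, and $u\in C^\infty(\bar M)$ is an admissible solution of \eqref{DP}. The test functions below come from Caffarelli-Nirenberg-Spruck \cite{CNS5} and Sheng-Urbas-Wang \cite{SUW}. We give the proofs in order to show that neither a convex function on $M$ nor a positive lower bound for $S$ is needed.

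The field $\partial_z$ is parallel. Its tangential part is $\nabla u=\partial_z-\Theta\nu$, and $|\nabla u|^2=1-\Theta^2$. Formulas \eqref{Lamb} and \eqref{eta} give
\[
Lu=\Theta S,\qquad\Theta_i=-\kappa_iu_i,\qquad L\Theta=-Q\Theta-\sum_{i,k}f_ih_{iki}u_k .
\]
The curvature tensor of $\bar g$ vanishes when one argument is $\partial_z$. So the Codazzi equation gives $\sum_k(h_{iki}-h_{iik})u_k=O(\Theta)$. Also $\sum_{i,k} f_ih_{iik}u_k=\psi_z-\Theta\langle\bn\psi,\nu\rangle\geq-C\Theta$. Using $T\ge c$, we obtain
\begin{equation}\label{LTheta}
L\Theta\leq-Q\Theta+C\Theta T,
\end{equation}
where $C$ depends on $u$ only through $\sup|u|$.

\subsection{Gradient estimate}

\begin{proposition}\label{prop-C1}
We have $\sup_M|Du|\leq C(1+\sup_{\partial M}|Du|)$, where $C$ depends on $u$ only through $\sup|u|$.
\end{proposition}

\begin{proof}
Let $A>0$, and suppose $Au-\log\Theta$ has an interior maximum. There $(\kappa_i+A\Theta)u_i=0$ for each $i$. So $u_i\neq0$ implies $\kappa_i<0$, and then $f_i\geq\vartheta T$ by Lemma \ref{lem-yuan}. By \eqref{LTheta},
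\[
0\geq A\Theta S+Q-CT+A^2\sum f_iu_i^2\geq\big(A^2\vartheta(1-\Theta^2)-C\big)T .
\]
If $A^2\vartheta=2C$, then $\Theta^2\geq1/2$ at this point. The estimate follows.
\end{proof}

\subsection{Estimate for second derivatives}

\begin{proposition}\label{prop-C2}
Let $v\in C^\infty(\bar M)$ be any admissible function. Then $\sup_M|D^2u|\leq C(1+\sup_{\partial M}|D^2u|)$, where $C$ depends on $v$, and on $u$ only through $|u|_{C^1(\bar M)}$.
\end{proposition}

\begin{proof}
\emph{Step 1. A substitute for a convex function.}
Let $\rho=v-z$. Its level sets are vertical translates of the graph of $v$, so $\bn^2\rho|_{\ker d\rho}$ is admissible. By Lemma \ref{lem-plane} there are $\eta,N>0$ such that $B=\bn^2\rho+Nd\rho\otimes d\rho-\eta\bar g$ is admissible on every hyperplane. Lemma \ref{lem-yuan} gives $\sum f_iB(e_i,e_i)>0$. By \eqref{Lamb}, a suitable constant multiple $\zeta$ of $e^{N\rho}$ satisfies
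\[
L\zeta\geq T-CS,\qquad|\zeta|+|\nabla\zeta|\leq C\qquad\text{on }\Sigma .
\]

\emph{Step 2. The test function.}
Fix $a>0$ with $\Theta\geq2a$, and let $A\geq1$. Suppose that
\[
\log h(\xi,\xi)-\log(\Theta-a)+A\zeta,
\]
defined for unit vectors $\xi\in T\Sigma$ with $h(\xi,\xi)>0$, attains its maximum at an interior point. There we may take $\xi=e_1$ and $\kappa_1\geq\dots\geq\kappa_n$. It suffices to bound $\kappa_1$ at this point, so we assume $\kappa_1\geq1$. Note that $|h|\leq C\kappa_1$, because $\operatorname{tr}h>0$. Put $y_i=h_{11i}/\kappa_1$ and $p_i=\Theta_i/(\Theta-a)$. Then $y_i=p_i-A\zeta_i$ and $|p_i|\leq C|\kappa_i|$.

Simons' identity reads $h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(\kappa_1)$. Differentiating the equation twice gives
\[
\sum f_ih_{ii11}\geq\kappa_1E-C\kappa_1,\qquad E=-\kappa_1^{-1}F^{ij,kl}h_{ij1}h_{kl1}.
\]
Apply $L$ to the test function, and use \eqref{LTheta} and $\Theta/(\Theta-a)\geq1+a$. We obtain
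\begin{equation}\label{C2main}
0\geq E+aQ+(A-C)T+(\kappa_1-CA)S-\sum f_i(y_i^2-p_i^2).
\end{equation}

\emph{Step 3. Third order terms.}
We have $y_i^2-p_i^2\leq CA|\kappa_i|+CA^2$. So there is $C_4$ such that
\[
y_i^2-p_i^2\leq\frac a2\kappa_i^2\qquad\text{for }i\notin J:=\{i:|\kappa_i|\leq C_4A\}.
\]
We may assume $\kappa_1\geq3C_4A$. For $i\in J$ we then have $|y_i|\leq CA$ and $0<\kappa_1-\kappa_i\leq\frac43\kappa_1$. The standard formula for $F^{ij,kl}$ (see \cite{Gerhardt,SUW}), the concavity of $f$ and the Codazzi equation give
\begin{align*}
E&\geq\frac2{\kappa_1}\sum_{i\in J}\frac{f_i-f_1}{\kappa_1-\kappa_i}h_{1i1}^2\geq\frac32\sum_{i\in J}(f_i-f_1)\big(y_i+O(1)\big)^2\\
&\geq\sum_{i\in J}f_iy_i^2-CA^2f_1-CT .
\end{align*}
Thus \eqref{C2main} becomes
\[
0\geq\Big(\frac a2\kappa_1^2-CA^2\Big)f_1+(A-C)T+(\kappa_1-CA)S,
\]
with $C$ independent of $A$. Take $A=C+1$. Since $f_1$, $T$ and $S$ are positive, $\kappa_1$ is bounded.
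\end{proof}

\section{Existence of graphs with prescribed curvature}\label{sec5}

\subsection{Comparison principle and barriers}

\begin{lemma}\label{lem-comp}
Let $U$ be $\bar M$ or a collar $M_\delta$, and let $v,w\in C^2(U)$. Suppose that $v$ is admissible with $f(\kappa[v])\geq\psi(x,v)$, and that $f(\kappa[w])\leq\psi(x,w)$ wherever $\kappa[w]\in\Gamma$. If $v\leq w$ on $\partial U$, then $v\leq w$ in $U$.
\end{lemma}

\begin{proof}
At a positive maximum of $v-w$ we have $Dv=Dw$ and $D^2v\leq D^2w$. So all functions $(1-t)v+tw$, $0\le t\le1$, are admissible near that point. There $f(\kappa[v])\geq f(\kappa[w])$, since $\psi_z\geq0$. Hence $v-w$ is locally a subsolution of a linear elliptic equation without zeroth order term. By the strong maximum principle the set of maximum points is open, as well as closed. This contradicts the boundary condition.
\end{proof}

In particular, admissible solutions of \eqref{DP} are unique. We also note that an admissible function has no interior maximum, because $\Gamma\subseteq\Gamma_1$.

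The next lemma uses the logarithmic barriers familiar from the mean curvature equation \cite{Serrin,GT}.

\begin{lemma}\label{lem-log}
Let $K>0$. There are $\delta>0$ and $v^\pm\in C^\infty(M_\delta)$, with $v^\pm=\varphi$ on $\partial M$ and $\pm v^\pm\geq K$ on $\{r=\delta\}$, which have the following properties.
\begin{enumerate}
\item If \eqref{upper} holds, then $f(\kappa[v^+])<\psi(x,v^+)$ wherever $\kappa[v^+]\in\Gamma$.
\item If \eqref{serrin} holds, then $v^-$ is admissible and $f(\kappa[v^-])>\psi(x,v^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\partial M$ we may take $\varphi$ constant along normal geodesics. We extend $b$ and $\psi_0=\psi(\cdot,\varphi)|_{\partial M}$ in the same way. For $\Lambda\geq1$ and $0<a\leq\delta$ put
\[
v^\pm=\varphi\pm\Lambda^{-1}\log(1+r/a),\qquad t=\Lambda(r+a)\geq r .
\]
We shall choose $\delta$ after $\Lambda$, so that $\Lambda t\le2\Lambda^2\delta$ is small. The constants below do not depend on $\Lambda$, $\delta$ or $a$.

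We have $W=(1+|Dv^\pm|^2)^{1/2}=t^{-1}(1+O(t^2))$. The second fundamental form of the graph of $v^\pm$ is
\[
h^\pm=W^{-1}\big(D^2\varphi\pm t^{-1}D^2r\mp\Lambda t^{-2}dr\otimes dr\big).
\]
Let $E_1,\dots,E_{n-1}$ be orthonormal principal directions of a level set of $r$. Then $D^2r(E_\alpha,E_\beta)=-b_\alpha\delta_{\alpha\beta}+O(r)$ and $D^2r(Dr,\cdot)=0$. The vectors $E_\alpha\mp t(E_\alpha\varphi)Dr$ and $tDr$ have Gram matrix $\mathrm{Id}+O(t^2)$ in the induced metric $g+dv^\pm\otimes dv^\pm$. After orthonormalizing them we find
\begin{equation}\label{hpm}
h^\pm=\diag(\mp b,0)\mp\Lambda t\,\xi\otimes\xi+O(t),\qquad\tfrac12\leq|\xi|\leq C .
\end{equation}
Also, $\psi_z\geq0$ gives $\psi(x,v^+)\geq\psi_0-Ct$ and $\psi(x,v^-)\leq\psi_0+Ct$.

Fix $\sigma$ with $\sup_{\partial\Gamma}f<\sigma<\min\psi_0$. The set $\mathcal A$ of matrices $A$ with $|A|\leq\max|b|+1$ and $F(A)\geq\sigma$ is a compact subset of the admissible cone. For $A\in\mathcal A$ and small $\Lambda t$, ellipticity gives
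\begin{equation}\label{gain}
F\big(A+\Lambda t\,\xi\otimes\xi+O(t)\big)\geq F(A)+(c\Lambda-C)t .
\end{equation}
Under \eqref{serrin} we take $A=\diag(b,0)$, and obtain (2) for large $\Lambda$. For (1), suppose that $F(h^+)\geq\psi(x,v^+)$ at some point. Then $h^+\in\mathcal A$. By \eqref{hpm} and \eqref{gain} with $A=h^+$, we get $(-b,0)\in\Gamma$ and $f(-b,0)\geq\psi_0+(c\Lambda-C)t$. For large $\Lambda$ this contradicts \eqref{upper}.

Having fixed $\Lambda$ and $\delta$, we take $a$ so small that $\pm v^\pm\geq K$ on $\{r=\delta\}$.
\end{proof}

\subsection{Proofs of the existence theorems}

We use the method of continuity. Since $\psi_z\geq0$, the linearized Dirichlet problem at an admissible solution is invertible, which gives openness. A bound for $|u|_{C^2(\bar M)}$ confines $\kappa[u]$ to a compact subset of $\Gamma$. The equation is then uniformly elliptic and concave in $D^2u$, so the Evans-Krylov theorem and Schauder theory \cite{Evans,Krylov,GT} bound all higher derivatives. It therefore suffices to find a path of problems which starts at a solvable one and along which $|u|_{C^2(\bar M)}$ is bounded.

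\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
A solution is both a subsolution and a supersolution, and uniqueness follows from Lemma \ref{lem-comp}. For existence, let $\ul u$ be a subsolution and put $z_0=\max_{\partial M}\varphi$, so that $\ul u\le z_0$. Choose a constant $\sigma^*<\sup_\Gamma f$ which exceeds $f(\kappa[\ul u])$ and $\psi(\cdot,z_0)$ on $\bar M$. For $0\leq t\leq1$ define
\[
\psi^t=\psi+t\omega\,(\sigma^*-\psi),\qquad\omega(x)=\frac{f(\kappa[\ul u])-\psi(x,\ul u)}{\sigma^*-\psi(x,\ul u)}\in[0,1).
\]
Each $\psi^t$ satisfies \eqref{psi}, and $\psi^t\geq\psi$ for $z\leq z_0$. The function $\ul u$ is a subsolution for each $\psi^t$, and a solution for $\psi^1$.

Let $u^t$ be an admissible solution for $\psi^t$ with boundary values $\varphi$. Then $\ul u\leq u^t\leq z_0$, and so $f(\kappa[u^t])\geq\psi(x,u^t)$. In Theorem \ref{thm1}, Lemma \ref{lem-comp} gives $u^t\leq\bar u$. In Theorem \ref{thm2} it gives $u^t\leq v^+$ in $M_\delta$, where $v^+$ comes from Lemma \ref{lem-log} with $K>|z_0|$. In both cases $|Du^t|$ is uniformly bounded on $\partial M$. Proposition \ref{prop-C1}, Theorem \ref{thm-bdy} and Proposition \ref{prop-C2} with $v=\ul u$ now bound $|u^t|_{C^2(\bar M)}$. Hence the problem is solvable at $t=0$.

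For the last assertion of Theorem \ref{thm2}, note that $\sum b_\alpha\geq0$ implies $(-b,0)\notin\Gamma_1$. If $b$ has $\kappa_\Gamma$ nonnegative entries, then $(-b,0)$ has $\kappa_\Gamma+1$ nonpositive entries, and again it is not in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Necessity is clear. Conversely, since $\psi_z\geq0$, we may subtract a constant from $v$ and assume $v\leq\varphi$. Put $\varphi^t=(1-t)v+t\varphi\leq\varphi$. Condition \eqref{serrin} holds for every $\varphi^t$. So does \eqref{upper}, because $\sum b_\alpha>0$. By Theorem \ref{thm2} the problem with boundary values $\varphi^0=v$ is solvable.

An admissible solution $u^t$ with boundary values $\varphi^t$ satisfies $v\leq u^t\leq\max_{\partial M}\varphi$. The parameters $\Lambda,\delta,a$ in Lemma \ref{lem-log} can be chosen independently of $t$, and Lemma \ref{lem-comp} places $u^t$ between the resulting barriers $v^-$ and $v^+$ in $M_\delta$. This bounds $|Du^t|$ on $\partial M$. We conclude with Proposition \ref{prop-C1}, Theorem \ref{thm-bdy} with $\ul u=v^-$, and Proposition \ref{prop-C2}.
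\end{proof}

\subsection{Optimality of the condition on the boundary}

\begin{proposition}\label{sharp}
Suppose $\kappa_\Gamma\geq1$. There is a manifold $(\bar M,g)$ whose boundary has at least $\kappa_\Gamma-1$ nonnegative principal curvatures at each point, and there are $\varphi$ and a constant $\psi$ satisfying \eqref{psi}, such that \eqref{DP} has a subsolution but no admissible solution in $C^2(\bar M)$.
\end{proposition}

\begin{proof}
Put $l=\kappa_\Gamma$, and let $\mathbb T^j$ denote a flat torus. For $A>0$ take
\[
\bar M=[0,1]\times\mathbb T^{l-1}\times\mathbb T^{n-l},\qquad g=dt^2+g_{\mathbb T^{l-1}}+e^{2At}g_{\mathbb T^{n-l}} .
\]
The boundary has $l-1$ vanishing principal curvatures everywhere. If $u=u(t)$ and $p=u'/\sqrt{1+u'^2}$, then $\kappa[u]=\lambda(p',p)$, where
\[
\lambda(\alpha,\beta)=(\alpha,\underbrace{0,\dots,0}_{l-1},A\beta,\dots,A\beta).
\]
By the definition of $\kappa_\Gamma$, we have $\lambda(0,\beta)\in\Gamma$ for $\beta>0$. By \eqref{ray} we can fix $A$ so that $\psi:=f(\lambda(0,\frac12))>\sup_{\partial\Gamma}f$. For $H\geq1$, the function $\varphi=Ht$ is then a subsolution.

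Suppose that an admissible solution $u$ exists. By uniqueness it is invariant under translations of the tori, so $u=u(t)$. Fix $c>0$ with $\lambda(-c,\frac34)\in\Gamma$ and $f(\lambda(-c,\frac34))>\psi$. By monotonicity of $f$, we have $p'<-c$ wherever $p\geq\frac34$. Since $p(0)<1$, it follows that $p(t)\leq\max\{\frac34,1-ct\}$. Thus $u'\leq(1-p)^{-1/2}\leq2+(ct)^{-1/2}$, and
\[
H=u(1)-u(0)\leq2+2c^{-1/2}.
\]
As $c$ does not depend on $H$, there is no solution for large $H$.
\end{proof}

\end{document}
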